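\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\last}{\mathrm{last}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\age}{\mathrm{age}}

\title{Optimal tolerant sliding window testers\\ for regular languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sliding window tester for a language $L$ reads a stream and distinguishes whether the last $n$ symbols form a word of $L$ or are far from $L$ in Hamming distance. Ganardi, Hucke, Lohrey and Starikovskaya showed that every regular language has a deterministic tester with constant gap and logarithmic space, and a randomized tester with gap $\eps n$ and constant space.

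We extend both results to tolerant testers, which distinguish distance at most $\alpha$ from distance greater than $\beta$. As soon as $\beta-\alpha$ exceeds a constant, $\O(\frac{\beta}{\beta-\alpha}\log\frac{2n}{\beta})$ bits suffice with two-sided error, and $\O(\log n)$ further bits suffice deterministically. In particular, the distance from the window to $L$ can be estimated within $\eps n$ using $\O(1/\eps)$ bits. We then determine the optimal space up to a constant factor for each regular language and each window size, in the deterministic, one-sided and two-sided settings. This covers all thresholds outside the extreme ends of their range, where the formulas provably fail. Finally, for ordinary testers we reduce the dependence on the number $m$ of states of an NFA for $L$ from exponential to quadratic: gap $5m^2$ and space $\O(m^2\log n)$ suffice, and both are optimal up to constant factors.
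\end{abstract}

\section{Introduction}

A program that monitors a stream often has to compare the recent past with a pattern. In the sliding window model of Datar et al.~\cite{DGIM}, the recent past is the word formed by the last $n$ symbols, called the active window, and the aim is to use far fewer than $n$ bits of memory. We consider patterns given by a regular language $L$.

Exact membership of the window in $L$ takes constant, logarithmic or linear space for deterministic algorithms~\cite{GHL16,GHKLM18}, and randomization adds a doubly logarithmic class~\cite{GHL18}. To avoid the linear case, Ganardi, Hucke, Lohrey and Starikovskaya~\cite{GHLS} introduced sliding window property testers. These accept the windows in $L$ and reject the windows whose Hamming distance from $L$ exceeds a gap $\beta$. They proved that every regular language has a deterministic tester with constant gap and space $\O(\log n)$, and a tester with two-sided error, gap $\eps n$ and constant space. The second construction uses $\O(\log(1/\eps))$ bits for large $n$, and they showed that the language $a^*$ needs $\Omega(\log(n/\beta))$ bits. They also classified the regular languages by their deterministic and one-sided complexity, with lower bounds that hold for infinitely many $n$ and sufficiently small $\beta/n$. The journal version~\cite{GHLMS} develops the trade-off between gap and space further.

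Three questions remain. First, these testers may reject a window that contains a single wrong symbol, so they do not tell how far the window is from $L$. Can they be made \emph{tolerant} in the sense of Parnas, Ron and Rubinfeld~\cite{PRR}? Second, what is the optimal two-sided space for a given language, as opposed to the hardest one? Third, the testers are built from a deterministic automaton that reads from right to left, and this can be exponentially larger than an NFA or DFA for $L$. Is that cost necessary?

\subsection{Our results}

An $(\alpha,\beta)$-tester accepts at distance at most $\alpha$ and rejects at distance greater than $\beta$. The testers of~\cite{GHLS} are the case $\alpha=0$. Our bounds are stated in terms of
\[
 \Delta=\beta-\alpha \qquad\text{and}\qquad B=\frac{\beta}{\Delta}\,\log\frac{2n}{\beta}.
\]

\smallskip\noindent
\textbf{Tolerant testers.} For every regular language, and whenever $\Delta$ exceeds a constant, we give a two-sided tester with space $\O(B)$ and a deterministic tester with space $\O(B+\log n)$ (Theorem~\ref{thm:upper}). For $\alpha=0$ this yields both of the general upper bounds of~\cite{GHLS}. The main step expresses the distance to $L$, up to an additive constant, through a few bit streams that a finite transducer computes from the input.

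\smallskip\noindent
\textbf{Optimal space for each language.} These bounds are tight for each language and each window size, with one kind of exception that occurs only for bounded $\alpha$. In the exceptional case the two-sided complexity is $\Theta(\min\{\log\log n,\log(2n/\beta)\})$ (Theorem~\ref{thm:class}). The thresholds may come almost arbitrarily close to the largest possible distance from $L$. For $\alpha=0$ the two-sided classification covers every gap above a constant.

\smallskip\noindent
\textbf{Automaton size.} All our testers use space polynomial in the size $m$ of an NFA for $L$. For $\alpha=0$ we obtain gap $5m^2$ and space $\O(m^2\log n)$ (Theorem~\ref{thm:zero}). Neither factor $m^2$ can be improved, even for DFAs and two-sided error (Theorem~\ref{thm:size}). In contrast, exact logspace algorithms can require space exponential in the size of a DFA~\cite{GHKLM18}.

\subsection{Related work}

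The distance from a binary word to $0^*$ is its number of ones, so tolerant testing generalizes counting over a sliding window. Datar et al.~\cite{DGIM} gave tight bounds for counting with multiplicative error. Ben Basat et al.~\cite{BEFK} showed that deterministic counting with additive error $\eps n$ takes $\Theta(1/\eps+\log n)$ bits. Our hard instances adapt the block constructions of these papers, and our algorithm prunes its memory as in the smooth histograms of Braverman and Ostrovsky~\cite{BO}.

The analysis of regular languages through strongly connected components and their periods goes back, in property testing, to Alon et al.~\cite{AKNS}. The lanes and routes of Section~\ref{sec:automata} are related to the path summaries of~\cite{GHKLM18,GHLS} and to the positional words and SCC-paths of Bathie, Fijalkow and Mascle~\cite{BFM}. Query testers that are polynomial in the NFA size were given for edit distance in~\cite{NLN}. We take the use of excluded factors, the pumping arguments of Section~\ref{sec:pump} and the tester for suffix-free languages from~\cite{GHLS}.

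One of our lower bounds concerns how well a small Markov chain can measure time. Grossman, Gupta and Sellke~\cite{GGS} studied a related question for pseudo-deterministic counting by decomposing the chain into nearly periodic parts. Our argument uses eigenvalues instead.

\section{Tolerant sliding window testers}

Let $\Sigma$ be a finite alphabet with a fixed padding symbol $\square\in\Sigma$. The \emph{active window} $\last_n(w)$ of a stream $w\in\Sigma^*$ is the suffix of length $n$ of $\square^nw$. We write $\dist(w,L)$ for the least Hamming distance between $w$ and a word of $L$ of the same length, or $\infty$ if there is no such word. The \emph{radius} of $L$ at length $n$ is
\[
 r(n)=\max\{\dist(w,L): w\in\Sigma^n\}.
\]
Logarithms are binary.

As in~\cite{GHLS}, the model is non-uniform. A streaming algorithm is a probabilistic finite automaton, given by an initial distribution, a stochastic matrix for each symbol and a set of accepting states. Its \emph{space} is the logarithm of its number of states.

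\begin{defn}
Let $0\le\alpha<\beta\le n$ be integers. An \emph{$(\alpha,\beta)$-tester} for $L$ and window size $n$ must accept every stream $w$ with $\dist(\last_n(w),L)\le\alpha$ and must reject every stream $w$ with $\dist(\last_n(w),L)>\beta$. A \emph{deterministic} tester does so without randomness. A \emph{one-sided} tester accepts in the first case with probability $1$ and rejects in the second with probability at least $1/2$. A \emph{two-sided} tester is correct in both cases with probability at least $2/3$.
\end{defn}

Two independent copies of a one-sided tester give a two-sided tester, so two-sided lower bounds apply to all three kinds. If $L\cap\Sigma^n=\emptyset$ or $\beta\ge r(n)$, a single state suffices. Otherwise the space is at least $1$, which we use without comment when a claimed lower bound is a constant. Note that $B\ge1$, that $\log(2n/\Delta)=\O(B)$, and that $B=\O(n/\Delta)$.

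\section{Main results}

In Theorems~\ref{thm:upper}, \ref{thm:zero} and~\ref{thm:size} the hidden constants are absolute.

\begin{thm}[tolerant testing, upper bound]\label{thm:upper}
Let $L$ be accepted by an NFA with $m\ge2$ states, and let $\Delta\ge100m^3$. Then $L$ has a two-sided $(\alpha,\beta)$-tester with space $\O(m^2B+m^3\beta/\Delta)$ and a deterministic one with space $\O(m^2B+m^3\beta/\Delta+m\log n)$. For fixed $L$ these bounds are $\O(B)$ and $\O(B+\log n)$.
\end{thm}

\begin{cor}[distance estimation]\label{cor:est}
For every regular language $L$, every $0<\eps<1$ and every $n$, there is a streaming algorithm with space $\O(1/\eps)$ that at each time outputs, with probability at least $2/3$, the distance from the active window to $L$ up to an additive error $\eps n$.
\end{cor}

Call the pair $(n,\alpha)$ \emph{pumpable} for $L$ if there are $w\in\Sigma^n$ and a nonempty word $y$ such that $\dist(y^iw,L)\le\alpha$ for all $i\ge0$. We will see that this holds whenever $L\cap\Sigma^n\neq\emptyset$ and both $n$ and $\alpha$ exceed a constant.

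\begin{thm}[classification]\label{thm:class}
For every regular language $L$ and every $0<\eta<1$ there is a constant $c$ with the following property. Let $L\cap\Sigma^n\ne\emptyset$ and
\[
 \alpha\le(1-\eta)\,r(n),\qquad \alpha+c\le\beta<r(n).
\]
For deterministic and one-sided testers assume in addition that $\beta\le r(n)-n^\eta$. Then the optimal space of an $(\alpha,\beta)$-tester for $L$ and window size $n$ is as follows, with hidden constants that depend only on $L$ and $\eta$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\upshape
\begin{tabular}{l|c|c}
 & $(n,\alpha)$ pumpable & $(n,\alpha)$ not pumpable\\ \hline
deterministic & $\Theta(B+\log n)$ & $\Theta(\log n)$\\
one-sided & $\Theta(B+\log n)$ & $\Theta(\log\log n)$\\
two-sided & $\Theta(B)$ & $\Theta(\min\{\log\log n,\ \log(2n/\beta)\})$
\end{tabular}
\end{center}
\end{thm}

For example, the language $ba^*$ falls into the right column for $\alpha=0$ and into the left column for $\alpha=1$. At constant gap, tolerating one error thus raises its randomized complexity from $\Theta(\log\log n)$ to $\Theta(\log n)$.

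\begin{thm}[automaton size, upper bound]\label{thm:zero}
Let $L$ be accepted by an NFA with $m\ge2$ states, and let $\beta\ge5m^2$. Then $L$ has a two-sided $(0,\beta)$-tester with space $\O(m^2\log(2n/\beta))$ and a deterministic one with space $\O(m^2\log(2n/\beta)+\log n)$.
\end{thm}

\begin{thm}[automaton size, lower bound]\label{thm:size}
Let $k\ge2$.
\begin{enumerate}[(i)]
\item There is a DFA with $3k+1$ states over four letters for whose language every two-sided $(\alpha,\beta)$-tester with $\beta\le n/(12k^3)$ uses space $\Omega(k^2B)$.
\item There is a DFA with $2k+2$ states over two letters for whose language, for infinitely many $n$, every two-sided $(0,\beta)$-tester with $\beta<k^2$ uses space $\Omega(n/k^2)$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:range}
None of the three restrictions in Theorem~\ref{thm:class} can be dropped. For $\Delta\ge c$ this follows from Theorem~\ref{thm:size}(ii). For the other two, let $L=a^*\subseteq\{a,b\}^*$, so that $r(n)=n$. Negating an $(n-\beta-1,n-\alpha-1)$-tester for $b^*$ gives an $(\alpha,\beta)$-tester for $a^*$. By Theorem~\ref{thm:upper}, the two-sided space is therefore $o(B)$ whenever $n-\alpha=o(n)$ and $\Delta\ge c$. Moreover, checking that the last $n-\beta$ symbols equal $a$ is a deterministic $(0,\beta)$-tester. Its space is $o(\log n)$ whenever $n-\beta=n^{o(1)}$.
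\end{rem}

Section~\ref{sec:automata} contains the structural results. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}.

\section{Automata and Hamming distance}\label{sec:automata}

Fix an NFA $(Q,\Sigma,I,\delta,F)$ for $L$ with $m\ge2$ states. A \emph{run} is any path of transitions. A strongly connected component (SCC) is \emph{non-transient} if it contains a cycle, and its \emph{period} is then the greatest common divisor of its cycle lengths. Let $G$ be the least common multiple of all periods, and put
\[
 \tau=5m^2,\qquad c_0=24m^3 .
\]

\begin{lem}[{\cite[Lemma~2.3]{AKNS}}]\label{lem:alon}
A non-transient SCC $C$ of period $d$ has a partition into classes $C_i$, $i\in\Z_d$, such that for all $p\in C_i$ and $q\in C_j$ every run from $p$ to $q$ has length congruent to $j-i$ modulo $d$, and every length $\ell\ge3m^2$ with $\ell\equiv j-i\pmod d$ occurs.
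\end{lem}

For any $e\ge1$, a run can be \emph{shortened modulo $e$}: cutting out the parts between visits of the same state at times congruent modulo $e$ leaves a run of length less than $me$, with the same ends and the same length modulo $e$. This gives a fact familiar from unary automata~\cite{Chrobak}.

\begin{lem}\label{lem:length}
Suppose that a run of length $\ell$ from $p$ to $q$ visits a non-transient SCC of period $d$. Then there is a run from $p$ to $q$ of every length $\ell'\ge\tau$ with $\ell'\equiv\ell\pmod d$.
\end{lem}
\begin{proof}
Split the run at a state of the SCC and shorten both parts modulo $d$. Their total length is less than $2m^2$. Lemma~\ref{lem:alon} supplies a closed run of the missing length.
\end{proof}

\subparagraph{Lanes.}
A \emph{point} is a pair $(q,t)\in Q\times\Z$ of a state and a time. The point $(p,s)$ \emph{reaches} $(q,t)$ if there is a run of length $t-s$ from $p$ to $q$. A non-transient SCC $C$ of period $d$ defines the $d$ \emph{lanes}
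\[
 \{(q,t): q\in C_{t+\varphi}\},\qquad \varphi\in\Z_d .
\]
There are at most $m$ lanes in total. Each is invariant under shifting time by its period. A run that stays in one SCC stays in one lane, and it can be prolonged in that lane in both directions.

Write $\lambda\preceq\mu$ if some point of the lane $\lambda$ reaches some point of the lane $\mu$. A lane is \emph{$s$-initial} if one of its points is reached from $I\times\{s\}$. It is \emph{$t$-final} if one of its points reaches $F\times\{t\}$. These properties depend only on $s$ and $t$ modulo the period of the lane.

\begin{lem}\label{lem:lanes}
\begin{enumerate}[(a)]
\item If $\lambda\preceq\mu$, then every point $(p,s)\in\lambda$ reaches every point $(q,t)\in\mu$ with $t\ge s+12m^2$. For $\lambda=\mu$ it suffices that $t\ge s+\tau$.
\item If $\lambda$ is $s$-initial, then all its points at times $\ge s+\tau$ are reached from $I\times\{s\}$. If $\lambda$ is $t$-final, then all its points at times $\le t-\tau$ reach $F\times\{t\}$.
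\item The relation $\preceq$ is a partial order. The $s$-initial lanes are upward closed and the $t$-final lanes are downward closed.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For $\lambda=\mu$ this is Lemma~\ref{lem:alon}. In general, take a run from $\lambda$ to $\mu$ and shorten it modulo the period of $\mu$, to length less than $m^2$. Both lanes are invariant under a common shift of at most $m^2$. So we may let this run start at a time in $[s+\tau,s+\tau+m^2)$. It then ends by time $t-\tau$, and we apply the case of equal lanes at both ends.

(b) Let $(q,t')\in\lambda$ with $t'\ge s+\tau$, and let $d$ be the period of $\lambda$. By (a), a point of $I\times\{s\}$ reaches $(q,t'+jd)$ for large $j$. Now apply Lemma~\ref{lem:length}. The second statement is symmetric.

(c) Transitivity and the closure properties follow from (a). If $\lambda\preceq\mu\preceq\lambda$, the two lanes belong to the same SCC and hence coincide.
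\end{proof}

\subparagraph{Potentials.}
Consider a stream $a_1a_2\cdots$. The \emph{cost} of a run from time $s\ge0$ to time $t$ is the Hamming distance between its label and $a_{s+1}\cdots a_t$. Let $\cost_\lambda(s,t)$ be the least cost of such a run inside $\lambda$, and define
\[
 \Phi_\lambda(t)=\cost_\lambda(0,t),\qquad \chi_\lambda(t)=\Phi_\lambda(t)-\Phi_\lambda(t-1)\in\{0,1\}.
\]
The next lemma shows that the bits $\chi_\lambda$ describe the cost of all intervals at once, with an error that does not accumulate. They are computed by normalizing a cost vector, as in the determinization of weighted automata~\cite{Mohri}.

\begin{lem}\label{lem:trans}
For all $0\le s\le t$ we have
\begin{equation}\label{eq:pot}
 \cost_\lambda(s,t)\ \le\sum_{s<j\le t}\chi_\lambda(j)\ \le\ \cost_\lambda(s,t)+\tau .
\end{equation}
There is a deterministic transducer $\mathcal T$ with $2^{\O(m\log m)}$ states that outputs all bits $\chi_\lambda(t)$ on reading $a_t$, and whose state determines $t$ modulo every period.
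\end{lem}
\begin{proof}
The sum equals $\Phi_\lambda(t)-\Phi_\lambda(s)$. Splitting an optimal run at time $s$ gives the first inequality. The second is trivial if $t-s<\tau$. Otherwise take optimal runs on $[0,s]$ and $[s,t]$, and join them by replacing the first $\tau$ steps of the latter, using Lemma~\ref{lem:lanes}(a).

For $(q,t)\in\lambda$ let $\Phi(q,t)$ be the least cost of a run in $\lambda$ from time $0$ to $(q,t)$. We have $0\le\Phi(q,t)-\Phi_\lambda(t)\le\tau$. This is clear for $t<\tau$, and otherwise we replace the last $\tau$ steps of an optimal run. The transducer stores these at most $m$ differences and the residues of $t$. This suffices, because $\Phi(q,t+1)$ is the minimum of $\Phi(p,t)+[a\ne a_{t+1}]$ over the transitions $(p,a,q)$ inside the SCC of $q$.
\end{proof}

\subparagraph{Routes.}
A \emph{route} from $s$ to $t$ is a sequence of lanes $\lambda_{s+1}\preceq\dots\preceq\lambda_t$. Its \emph{weight} is $\sum_{s<j\le t}\chi_{\lambda_j}(j)$. It consists of at most $m$ maximal constant \emph{pieces}. Given the window size $n$, a lane is \emph{active at time $t$} if it is $(t-n)$-initial and $t$-final. A lane between two active lanes is active, and the state of $\mathcal T$ determines which lanes are active. Let $W(t)$ be the least weight of a route from $t-n$ to $t$ whose lanes are all active at time $t$.

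\begin{prop}\label{prop:route}
Let $t\ge n\ge c_0$ and $L\cap\Sigma^n\neq\emptyset$. Then
\[
 |\dist(a_{t-n+1}\cdots a_t,L)-W(t)|\le c_0 .
\]
\end{prop}
\begin{proof}
Let $D$ be the distance. It is the least cost of a run from $I\times\{t-n\}$ to $F\times\{t\}$. An optimal run visits a nonempty chain of active lanes, and fewer than $m$ of its steps change the SCC. Assign to every step the lane visited most recently, or the first lane of the chain if none has been visited yet. By~\eqref{eq:pot}, this route has weight at most $D+m\tau+m\le D+c_0$.

Conversely, take a route of weight $W(t)$. At least one of its pieces has length at least $24m^2$. For each such piece, \eqref{eq:pot} gives a run in its lane whose cost is at most the weight of the piece. Remove $12m^2$ steps from both ends of each of these runs. By Lemma~\ref{lem:lanes}, the remaining runs can be joined to each other, to $I\times\{t-n\}$ and to $F\times\{t\}$. The joining runs have total length at most $m\cdot24m^2$. Hence $D\le W(t)+c_0$.
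\end{proof}

\begin{cor}\label{cor:slide}
Let $t\ge n\ge c_0$ and $L\cap\Sigma^n\neq\emptyset$. If $\ell\ge0$ is a multiple of $G$, then the distances from $L$ of the windows at times $t$ and $t+\ell$ differ by at most $\ell+2c_0$.
\end{cor}
\begin{proof}
We may assume $\ell<n$. The same lanes are active at both times. A route for one window gives a route for the other by removing $\ell$ steps at one end and repeating the lane at the other end. So $|W(t)-W(t+\ell)|\le\ell$.
\end{proof}

\subparagraph{Periodic windows.}
For $\alpha\ge0$ let $K_\alpha=\{w:\dist(w,L)\le\alpha\}$. This language is regular, and $\dist(w,K_\alpha)=\max\{0,\dist(w,L)-\alpha\}$.

\begin{lem}\label{lem:periodic}
There is a constant $c_1$ depending on $L$ such that the following hold for all sufficiently large $n$ with $L\cap\Sigma^n\ne\emptyset$. In (a) and (c), the words have length bounded in terms of $L$, and $|y|$ is a positive multiple of $G$.
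\begin{enumerate}[(a)]
\item There are $x,y,z$ with $xy^*z\subseteq L$ and $|xy^Nz|=n$ for some $N$.
\item If $\alpha\ge c_1$, then $(n,\alpha)$ is pumpable.
\item If $(n,\alpha)$ is pumpable, there are $y,z$ with $\last_n(y^nz)\in K_\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) An accepting run of length $n\ge m$ visits a state on a cycle. This state has a closed run of length $e=G\cdot m!$, whose label we call $y$. Shorten the parts before and after the visit modulo $e$, and call their labels $x$ and $z$. Put $c_1=me$.

(b) The word $\last_{n+i|y|}(y^{n+i}z)$ differs from $xy^{N+i}z$ in at most $|x|\le c_1$ positions. It equals $\hat y^{\,i}\,\last_n(y^nz)$ for a fixed cyclic shift $\hat y$ of $y$. This proves (b), and also (c) for $\alpha\ge c_1$.

(c) Only finitely many $\alpha$ remain. Take a DFA for $K_\alpha$ that reads from right to left, say with $k$ states, and let $e'=G\cdot k!$. If $w$ and $y_0$ witness pumpability, then $y_0^{e'}w$ leads to a final state $p$, which lies on a cycle because $e'\ge k$. Let $y$ be a word of length $e'$ that leads from $p$ to $p$. Shortening modulo $e'$ gives a word $z$ that leads to $p$, with $|z|<ke'$ and $|z|\equiv n\pmod{e'}$. For large $n$ we get $\last_n(y^nz)\in y^*z\subseteq K_\alpha$.
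\end{proof}

\section{Upper bounds}\label{sec:upper}

We may assume $L\cap\Sigma^n\ne\emptyset$. Our algorithms start in the configuration reached on $\square^n$, so they are queried only at times $t\ge n$. They use randomness only to scale down bit streams.

\begin{lem}[thinning]\label{lem:thin}
Let $1\le u\le n$ be an integer. Given $k$ bit streams $\chi_i$, one can output online bit streams $\tilde\chi_i$ such that for each fixed $t\ge n$, with probability at least $2/3$,
\begin{equation}\label{eq:acc}
 \Big|\,u\sum_{s<j\le s'}\tilde\chi_i(j)-\sum_{s<j\le s'}\chi_i(j)\Big|\le3u
 \qquad\text{for all $i$ and $t-n\le s\le s'\le t$.}
\end{equation}
This takes space $\O(k\log(2kn/u))$. In space $k\log u$ one can guarantee~\eqref{eq:acc} deterministically.
\end{lem}
\begin{proof}
The deterministic procedure keeps every $u$-th one of each stream. Let $K=\lceil3kn/u\rceil$. If $K\ge u$, we use that procedure. Otherwise we mark each one independently with probability $p=K/u$ and keep every $K$-th marked one. This needs one counter modulo $K$ per stream.

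Fix a stream. Let $Z(s)$ be $1/p$ times the number of marked ones in $(t-n,s]$, minus the number of all ones there. This is a sum of independent centered variables, and $Z(t)$ has variance at most $n/p$. By Kolmogorov's inequality, $\max_{s\le t}|Z(s)|\ge u$ has probability at most $n/(pu^2)\le1/(3k)$. On any interval, the number of kept ones differs by less than $1$ from the number of marked ones divided by $K$. A union bound over the streams gives~\eqref{eq:acc}.
\end{proof}

We always include the constant stream $\chi_0\equiv1$, whose thinning serves as a clock. Given a bound $N$, the \emph{age} of a time $s$ at time $t$ is
\[
 \age(s)=\min\Big\{N,\sum_{s<j\le t}\tilde\chi_0(j)\Big\}.
\]

\subsection{Tolerant testers}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put
\[
 u=\Big\lfloor\frac{\Delta}{30m}\Big\rfloor,\qquad
 N=\Big\lfloor\frac nu\Big\rfloor-3,\qquad
 J=\Big\lfloor\frac{\alpha+c_0}{u}\Big\rfloor+4m .
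\]
We run $\mathcal T$ and apply Lemma~\ref{lem:thin} to $\chi_0$ and all $\chi_\lambda$. The \emph{thinned weight} of a route is its weight with $\tilde\chi$ in place of $\chi$. Under~\eqref{eq:acc}, the weight of any route inside the window differs by at most $3mu$ from $u$ times its thinned weight.

\emph{The data structure.} Let $t$ be the current time. For a lane $\lambda$ and a time $0\le s\le t$ we define a vector $V_\lambda(s)$ indexed by the lanes $\mu\succeq\lambda$. The entry $V_\lambda(s)[\mu]$ is the least thinned weight of a route from $s$ to $t$ with all lanes between $\lambda$ and $\mu$, truncated at $J+1$. We have $V_\lambda(t)=0$, and $0\le V_\lambda(s)-V_\lambda(s+1)\le1$ in every entry. When the next symbol arrives, all these vectors change by the same rule
\[
 V[\mu]\ \leftarrow\ \min\Big\{J+1,\ \min_{\lambda\preceq\nu\preceq\mu}\big(V[\nu]+\tilde\chi_\nu(t+1)\big)\Big\},
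\]
which does not increase distances in the maximum norm.

For each $\lambda$ we maintain a list of \emph{checkpoints} $0=s_1<\dots<s_k=t$. We store only $V_\lambda(s_i)$ and $\age(s_i)$, and not the times $s_i$. In each step we update these values and append the new time. Then, as long as some $i$ satisfies $\|V_\lambda(s_{i-1})-V_\lambda(s_{i+1})\|_\infty\le m$, we delete $s_i$. This preserves the invariant
\begin{equation}\label{eq:inv}
 \|V_\lambda(s_i)-V_\lambda(s_{i+1})\|_\infty\le m\qquad(1\le i<k).
\end{equation}
The tester accepts if and only if there are active lanes $\lambda\preceq\mu$ and a checkpoint $s$ in the list of $\lambda$ with
\begin{equation}\label{eq:rule}
 \age(s)=N\quad\text{and}\quad V_\lambda(s)[\mu]\le J .
\end{equation}

\emph{Correctness.} Assume~\eqref{eq:acc}, and note that $n\ge\Delta\ge c_0$. Suppose that the window has distance at most $\alpha$. Proposition~\ref{prop:route} gives a route of active lanes from $t-n$ to $t$ with weight at most $\alpha+c_0$. Let $\lambda$ and $\mu$ be its first and last lanes. Its thinned weight is an integer that is at most $(\alpha+c_0)/u+3m$. So $V_\lambda(t-n)[\mu]\le J-m$. Let $s$ be the last checkpoint of $\lambda$ with $s\le t-n$. Monotonicity and~\eqref{eq:inv} give $V_\lambda(s)[\mu]\le J$, and~\eqref{eq:acc} gives $\age(s)=N$. Hence the tester accepts.

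Conversely, suppose that~\eqref{eq:rule} holds, and let $s'=\max\{s,t-n\}$. There is a route of active lanes from $s'$ to $t$ with thinned weight at most $J$. If $s'>t-n$, then $t-s'\ge uN-3u\ge n-7u$. In either case, repeating the first lane at most $7u$ times extends the route to the whole window. Thus
\[
 W(t)\le uJ+3mu+7u\le\alpha+c_0+14mu .
\]
The distance of the window is at most $\alpha+2c_0+14mu\le\beta$.

\emph{Space.} The sum of the entries of $V_\lambda(s_i)$ lies between $0$ and $m(J+1)$. After the deletions it drops by more than $m$ from $s_{i-1}$ to $s_{i+1}$. Since $u\ge\Delta/(60m)$, we obtain
\[
 k\le2J+4\le k^*:=\lceil132\,m\beta/\Delta\rceil .
\]
A monotone sequence of at most $k^*$ integers from $[0,M]$ can be stored in $\O(k^*\log(2+M/k^*))$ bits. The ages in one list form such a sequence with $M/k^*\le n/\beta$, and take $\O(mB)$ bits. Each of the at most $m$ entries of the vectors gives such a sequence with $M\le k^*$, and takes $\O(k^*)$ bits. All lists together take $\O(m^2B+m^3\beta/\Delta)$ bits. The transducer takes $\O(m\log m)$ bits. Thinning takes $\O(m\log m+mB)$ bits with randomness and $\O(m\log n)$ bits without.
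\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:est}]
Let $\Delta=\lfloor\eps n\rfloor$. If $\Delta<100m^3$, we store the window. Otherwise we use the data structure above with $\alpha=n-\Delta$ and $\beta=n$, in space $\O(1/\eps)$. For any $\alpha'\le\alpha$, replacing $J$ in~\eqref{eq:rule} by $\lfloor(\alpha'+c_0)/u\rfloor+4m$ gives an $(\alpha',\alpha'+\Delta)$-tester. Under~\eqref{eq:acc}, all these testers are correct simultaneously. We output the least $\alpha'$ whose tester accepts, or $n-\Delta$ if there is none.
\end{proof}

\subsection{Testers with quadratic dependence on the automaton}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Put $u=\lfloor\beta/14\rfloor$ and $N=\lfloor(n-m)/u\rfloor-3$. We thin only $\chi_0$, and we store $t$ modulo every period in $\O(m)$ bits. For every lane $\lambda$ and state $q$ we store the largest age $A(\lambda,q)$ of a time $s$ such that a run of cost zero leads from a point of $\lambda$ at time $s$ to $(q,t)$. The value is $-\infty$ if there is no such run.

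On reading $a$, the new value of $A(\lambda,q)$ is the maximum of the numbers $\min\{N,A(\lambda,p)+\tilde\chi_0(t+1)\}$ over all transitions $(p,a,q)$, together with $0$ if $(q,t+1)\in\lambda$. The table takes $\O(m^2\log(2n/\beta))$ bits, so Lemma~\ref{lem:thin} gives the claimed space bounds. We accept if and only if $A(\lambda,q)=N$ for some $(t-n)$-initial lane $\lambda$ and some $q\in F$.

Assume~\eqref{eq:acc}. An accepting run on the window is in a $(t-n)$-initial lane at some time $s\le t-n+m$, and this time has age $N$. So every window in $L$ is accepted.

Conversely, suppose that we accept. Then a run of cost zero leads from a $(t-n)$-initial lane $\lambda$ at some time $s\le t-n+m+7u\le t-n+\beta$ to $F\times\{t\}$. Let $p$ be its state at time $t-n+\beta$, and let $d$ be the period of $\lambda$. By Lemma~\ref{lem:lanes}(b), the first state of this run is reached from $I$ by a run of length congruent to $s-(t-n)$ modulo $d$. So some run from $I$ to $p$ visits the SCC of $\lambda$ and has length congruent to $\beta$ modulo $d$. As $\beta\ge\tau$, Lemma~\ref{lem:length} gives a run from $I$ to $p$ of length exactly $\beta$. Hence the window can be turned into a word of $L$ by changing its first $\beta$ symbols.
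\end{proof}

\subsection{The non-pumpable case}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:class}]
Theorem~\ref{thm:upper} gives the left column. Suppose that $(n,\alpha)$ is not pumpable. For large $c$, Lemma~\ref{lem:periodic}(b) gives $\alpha<c_1\le\Delta$. So $B\le2\log(2n/\beta)$, and it remains to find a one-sided tester with space $\O(\log\log n)$.

A language is \emph{suffix-free} if none of its words is a proper suffix of another. By~\cite[Theorem~3.4]{GHLS}, every finite union of suffix-free regular languages has one-sided $(0,c')$-testers with space $\O(\log\log n)$, for some constant $c'$. Take a DFA for $K_\alpha$ that reads from right to left. For each final state that lies on no cycle, the words leading to it form a suffix-free language. Let $K'_\alpha$ be the union of these languages. Since $(n,\alpha)$ is not pumpable, $K'_\alpha\cap\Sigma^n=K_\alpha\cap\Sigma^n$. So for window size $n$, a $(0,c')$-tester for $K'_\alpha$ is an $(\alpha,\alpha+c')$-tester for $L$. Only finitely many languages $K'_\alpha$ occur, so the constants depend only on $L$.
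\end{proof}

\section{Lower bounds}\label{sec:lower}

We use the standard information argument for augmented indexing (cf.~\cite{MNSW}) in the following form.

\begin{lem}\label{lem:decode}
Consider a two-sided tester.
\begin{enumerate}[(a)]
\item Suppose there are streams $w_\xi$ for $\xi\in\{0,1\}^k$, and words $v_i$ that depend only on $i$ and $\xi_1,\dots,\xi_{i-1}$, such that $w_\xi v_i$ must be accepted if $\xi_i=0$ and must be rejected otherwise. Then the space is $\Omega(k)$.
\item Let $T\ge2$. Suppose there are streams $w_\xi$ for $\xi\in\{1,\dots,T\}^k$, and words $v_{i,j}$ for $1\le i\le k$ and $1\le j<T$, such that $w_\xi v_{i,j}$ must be accepted if $\xi_i\le j$ and must be rejected otherwise. Then the space is $\Omega(k\log T)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $\xi$ be uniform and let $Z$ be the state after $w_\xi$. From $Z$ and $\xi_1,\dots,\xi_{i-1}$ one can guess $\xi_i$ with probability at least $2/3$. By Fano's inequality and the chain rule, the mutual information of $\xi$ and $Z$ is at least $(1-H_2(1/3))k$, where $H_2$ is the binary entropy.

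(b) Round $T$ down to a power of two and write each $\xi_i-1$ in binary. Given the more significant bits, each bit is the answer to one comparison $\xi_i\le j$. So (a) applies.
\end{proof}

In Sections~\ref{sec:count}--\ref{sec:markov} we assume the hypotheses of Theorem~\ref{thm:class} with $c$ sufficiently large. In particular $c_0<r(n)\le n$, and $n$ is large. Constants may depend on $L$ and $\eta$. Propositions~\ref{prop:B}, \ref{prop:pump} and~\ref{prop:markov} together give all lower bounds in the table.

\subsection{Lower bound from counting}\label{sec:count}

An occurrence of a word in a stream is \emph{aligned} if the number of symbols before it is a multiple of $G$. Let $\Lambda$ be the set of lanes that are active at time $n$. It is nonempty and depends only on $n$ modulo $G$.

\begin{lem}\label{lem:factor}
There are nonempty words $v$ and $w_f$, independent of $n$, with the following properties. The length of $v$ is a multiple of $G$. For every $\lambda\in\Lambda$, the stream $\chi_\lambda$ has a one within every aligned occurrence of $v$. No word of $L\cap\Sigma^n$ has the factor $w_f$.
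\end{lem}
\begin{proof}
Call $\lambda$ \emph{free} if $\Phi_\lambda\equiv0$ on every stream. No lane of $\Lambda$ is free, since otherwise Proposition~\ref{prop:route} gives $r(n)\le c_0$. For each lane that is not free, choose a word on which $\Phi_\lambda$ becomes positive, and pad it to a length divisible by $G$. Let $v$ be the concatenation of these words. The claim about $v$ follows from~\eqref{eq:pot}, because lanes are invariant under shifts by $G$.

Let $w_f=(v\square)^{G(m+c_0)}$. Every occurrence of $w_f$ contains $m+c_0$ disjoint aligned occurrences of $v$, and a route changes its lane inside at most $m-1$ of them. So a word of length $n$ with the factor $w_f$ has $W(n)>c_0$ and is not in $L$.
\end{proof}

Consequently, a window with $j$ disjoint occurrences of $w_f$ has distance at least $j$ from $L$. For tolerant testing this is not enough, since we need the distance up to an additive constant.

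\begin{lem}\label{lem:gadget}
There is a constant $c_2$, depending only on $L$, with the following property. There are words $e_0,e_1$ of the same length $h\le c_2$ and an integer $1\le\theta\le h$ such that
\[
 |\dist(w,L)-\theta j|\le c_2
\]
for every $w\in\Sigma^n$ that consists of blocks $e_0$ and $e_1$, exactly $j$ of them equal to $e_1$, followed by fewer than $h$ symbols.
\end{lem}
\begin{proof}
The construction depends only on $\Lambda$, so there are finitely many cases. Choose $\lambda_0\in\Lambda$, a point $(q,0)\in\lambda_0$, and a closed run at $q$ whose length is a positive multiple of $G$. Let $e$ be a positive power of its label that acts idempotently on the states of $\mathcal T$. Let $f$ be a positive power of $eve$ that acts idempotently and whose length is a multiple of $|e|$.

Let $\sigma$ be the state of $\mathcal T$ after reading $f$. Both $e$ and $f$ lead from $\sigma$ to $\sigma$. Let $p_\lambda$ and $q_\lambda$, respectively, be the numbers of ones that $\mathcal T$ outputs for $\lambda$ along these two loops. Lemma~\ref{lem:factor} gives $q_\lambda\ge1$ for $\lambda\in\Lambda$. Applying~\eqref{eq:pot} to the stream $fe^i$ gives $ip_{\lambda_0}\le\tau$ for all $i$, so $p_{\lambda_0}=0$.

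Put $H=q_{\lambda_0}+1$ and $e_1=fe^H$, and let $e_0$ be the power of $e$ of the same length $h$. Let
\[
 \theta=\min_{\lambda\in\Lambda}\,(q_\lambda+Hp_\lambda).
\]
Since $\theta<H$, the minimum is attained at a lane $\lambda^*$ with $p_{\lambda^*}=0$. Now consider the stream $fw$, at whose end the active lanes are those of $\Lambda$. The constant route $\lambda^*$ across $w$ has weight at most $\theta j+h$. Every route in $\Lambda$ is constant on all but at most $m-1$ blocks, so it has weight at least $\theta(j-m)$. Proposition~\ref{prop:route} completes the proof.
\end{proof}

\begin{prop}\label{prop:B}
If $(n,\alpha)$ is pumpable, then every two-sided $(\alpha,\beta)$-tester uses space $\Omega(B)$.
\end{prop}
\begin{proof}
Let $\eps_0>0$ be a sufficiently small constant.

\emph{Case 1: $\alpha\le\beta/2$.} Here $B\le2\log(2n/\beta)$. Take $y,z$ from Lemma~\ref{lem:periodic}(c), and put $N=\lceil(n-|z|)/|y|\rceil$ and $g=|w_f|(\beta+1)+1$. The stream $w_f^ny^iz$ must be accepted for $i\ge N$. It must be rejected for $i\le N-g$, since its window then contains $\beta+1$ disjoint copies of $w_f$. Let $T=\lfloor N/g\rfloor$. If $T<2$, then $B=\O(1)$. Otherwise apply Lemma~\ref{lem:decode}(b) with $k=1$, $w_\xi=w_f^ny^{N-\xi g}$ and $v_{1,j}=y^{jg}z$.

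\emph{Case 2: $\alpha>\beta/2$ and $\beta<\eps_0n$.} We use Lemma~\ref{lem:gadget}, and may assume $\alpha>c/2\ge c_2$. Put
\[
 A=\Big\lfloor\frac{\alpha-c_2}{\theta}\Big\rfloor,\qquad
 g=\Big\lceil\frac{\Delta+2c_2}{\theta}\Big\rceil+1 .
\]
A window as in the lemma must be accepted if it has $A$ blocks $e_1$, and rejected if it has $A+g$ of them. Let $n'=\lfloor n/h\rfloor$, $k=\lfloor A/g\rfloor+1$ and $T=\lfloor n'/(2kg)\rfloor$. We have $g=\Theta(\Delta)$, $A+g=\Theta(\beta)$ and $kg\le A+g\le2kg$. So $k=\Theta(\beta/\Delta)$, and for small $\eps_0$ we have $T\ge2$ and $T=\Theta(n/\beta)$.

The stream $w_\xi$ has $k$ segments, each made of $T$ slots of $g$ blocks. Slot $\xi_i$ of segment $i$ is $e_1^g$, and all other slots are $e_0^g$. The word $v_{i,j}$ starts with $A-(k-i)g\ge0$ blocks $e_1$. It continues with blocks $e_0$ and then $n-hn'$ arbitrary symbols, so that the window of $w_\xi v_{i,j}$ starts directly after slot $j$ of segment $i$. This is possible because $kTg\le n'/2$ and $A<kg\le n'/2$. The window has $A$ blocks $e_1$ if $\xi_i\le j$, and $A+g$ otherwise. Lemma~\ref{lem:decode}(b) gives the bound $\Omega(k\log T)=\Omega(B)$.

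\emph{Case 3: $\alpha>\beta/2$ and $\beta\ge\eps_0n$.} The blocks $e_0,e_1$ need not produce such large distances, so we choose the blocks adaptively. Put
\[
 g=|w_f|(\Delta+1),\qquad k=\big\lfloor\min\{\alpha,\,r(n)-\alpha\}/g\big\rfloor .
\]
Since $r(n)-\alpha\ge\eta r(n)>\eta\beta$, we have $B=\O(n/\Delta)=\O(k+1)$. For $V\in\Sigma^{n-g}$ let $\psi(V)=\min\{\dist(UV,L):U\in\Sigma^g\}$. Changing one symbol of $V$ changes $\psi(V)$ by at most one.

Given $\xi\in\{0,1\}^k$, we define words $U_1,\dots,U_k\in\Sigma^g$ in this order. Suppose that $U_1,\dots,U_{i-1}$ are defined, and consider $\psi(U_{i-1}\cdots U_1P)$ for $P\in\Sigma^{n-ig}$. If $P$ is a suffix of a word of $L\cap\Sigma^n$, this value is at most $ig\le\alpha$. If $P$ is a suffix of a word of length $n$ at distance $r(n)$, it is at least $r(n)-ig\ge\alpha$. Changing $P$ one symbol at a time, we find a word $v_i$ with
\[
 \psi(U_{i-1}\cdots U_1v_i)=\alpha .
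\]
We choose $v_i$ as a function of $\xi_1,\dots,\xi_{i-1}$ alone.

If $\xi_i=0$, let $U_i$ attain the minimum in $\psi$, so that $U_i\cdots U_1v_i$ has distance $\alpha$. If $\xi_i=1$, let $U_i=w_f^{\Delta+1}$. Every word of $L\cap\Sigma^n$ then differs from $U_i\cdots U_1v_i$ in at least $\Delta+1$ of the first $g$ positions and in at least $\alpha$ of the others. So the distance exceeds $\beta$. Lemma~\ref{lem:decode}(a) with $w_\xi=U_k\cdots U_1$ gives the bound $\Omega(k)$.
\end{proof}

\subsection{Deterministic and one-sided lower bounds}\label{sec:pump}

Corollary~\ref{cor:slide} lets us start the pumping arguments of~\cite{GHLS} from a word at maximal distance.

\begin{prop}\label{prop:pump}
Let $\beta\le r(n)-n^\eta$. Every deterministic $(\alpha,\beta)$-tester uses space $\Omega(\log n)$. Every one-sided $(\alpha,\beta)$-tester uses space $\Omega(\log\log n)$, and space $\Omega(\log n)$ if $(n,\alpha)$ is pumpable.
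\end{prop}
\begin{proof}
Let $w\in\Sigma^n$ have distance $r(n)$, and take $x,y,z,N$ from Lemma~\ref{lem:periodic}(a). Prepend fewer than $G$ symbols to $x$ to get a word $x'$ such that $G$ divides $|x'z|$. By Corollary~\ref{cor:slide}, the window of $w_j=wx'y^jz$ has distance at least $r(n)-|x'y^jz|-2c_0$. So there is $j_0=\Omega(n^\eta)$ such that $w_j$ must be rejected for all $j\le j_0$.

If a deterministic tester has at most $j_0$ states, then every state it reaches on some $wx'y^j$ is already reached for some $j\le j_0$. It therefore rejects $w_N$, whose window is in $L$. This proves the first claim. A one-sided tester with $S$ states gives a deterministic tester with $2^S$ states, which tracks the set of states of positive probability and accepts if all of them are accepting. This proves the second claim.

For the last claim, define $w_j$ and $j_0$ in the same way from the words $y,z$ of Lemma~\ref{lem:periodic}(c), with $x$ empty. A one-sided tester has a rejecting computation of positive probability on $w_{j_0}$. If it has at most $j_0$ states, this computation repeats a state at two boundaries of copies of $y$. Iterating that part, we see that it rejects $w_j$ with positive probability for some $j\ge n$. But the window of this stream is $\last_n(y^nz)\in K_\alpha$.
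\end{proof}

\subsection{Lower bound from Markov chains}\label{sec:markov}

In the non-pumpable case a tester only has to recognize one particular moment. It can do so by counting modulo a random prime or by running an approximate clock. The next lemma implies that no other method, and no combination of these two, does better.

We need three classical facts.
\begin{itemize}
\item The inequality of Dmitriev and Dynkin~\cite{DD} (see also~\cite{Gorban}): every eigenvalue $\omega$ of a stochastic $S\times S$ matrix with $S\ge3$ satisfies $|\operatorname{Im}\omega|\le\cot(\pi/S)\,(1-\operatorname{Re}\omega)$.
\item The Hermite--Genocchi bound~\cite{deBoor}: a divided difference $\phi[\zeta_1,\dots,\zeta_{k+1}]$ of a polynomial $\phi$ has modulus at most the maximum of $|\phi^{(k)}|/k!$ on the convex hull of the nodes.
\item Markov's inequality~\cite{BE}: on an interval of length $H$, a real polynomial $R$ of degree at most $d$ satisfies $\max|R'|\le(2d^2/H)\max|R|$.
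\end{itemize}

\begin{lem}\label{lem:clock}
There is an absolute constant $K$ with the following property. Let $M$ be a stochastic $S\times S$ matrix with $S\ge3$, let $h$ be a positive multiple of $(7S)!$, and let $p_j=\pi M^{hj}\mathbf v$ for a distribution $\pi$ and a vector $\mathbf v\in[0,1]^S$. Then $|p_{T+1}-p_T|<1/3$ for all $T\ge KS^{10}$.
\end{lem}
\begin{proof}
Let $P=M^h$, $H=180S^2$ and $K=32\cdot180^3$.

\emph{Step 1: the eigenvalues of $P$ lie in $\Gamma=\{\zeta\in\mathbb C:|1-\zeta|\le S(1-|\zeta|)\}$.}
This set is convex, contains $0$ and lies in the closed unit disc. It is closed under positive powers, since $|1-\zeta^k|\le|1-\zeta|\sum_{i<k}|\zeta|^i$.

Let $\zeta\ne0$ be an eigenvalue of $M$. By Dirichlet's approximation theorem there is $1\le q\le7S$ such that $\omega=\zeta^q$ has an argument $\vartheta$ with $|\vartheta|\le1/S$. As $\omega$ is an eigenvalue of $M^q$, the inequality of Dmitriev and Dynkin gives
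\[
 |1-\omega|\le\frac{1-\operatorname{Re}\omega}{\sin(\pi/S)}\le\frac S2\,(1-\operatorname{Re}\omega).
\]
From $1-\cos\vartheta\le|\vartheta\sin\vartheta|$ we get
\[
 1-\operatorname{Re}\omega\le1-|\omega|+|\vartheta|\,|\operatorname{Im}\omega|\le1-|\omega|+|1-\omega|/S .
\]
Together these show $\omega\in\Gamma$. Since $q$ divides $h$, also $\zeta^h\in\Gamma$.

\emph{Step 2: high differences of $(p_j)$ are small.}
Let $\phi(\zeta)=\zeta^T(\zeta-1)^{3S}$. For $k<S$ and $\zeta\in\Gamma$, the Leibniz rule gives
\begin{align*}
 \frac{|\phi^{(k)}(\zeta)|}{k!}
 &\le\binom{T+3S}{k}\,2^S\,|\zeta|^{T-S}\,|1-\zeta|^{2S}\\
 &\le(4TS^2)^S\,|\zeta|^{T-S}(1-|\zeta|)^{2S}
 \ \le\ \Big(\frac{16S^4}{T}\Big)^{S}.
\end{align*}
The last step uses $\rho^{T-S}(1-\rho)^{2S}\le(2S/T)^{2S}$ for $0\le\rho\le1$. Let $\zeta_1,\dots,\zeta_S$ be the eigenvalues of $P$ with multiplicities. By Newton interpolation and the Cayley--Hamilton theorem,
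\[
 \phi(P)=\sum_{k=0}^{S-1}\phi[\zeta_1,\dots,\zeta_{k+1}]\prod_{i=1}^k(P-\zeta_i).
\]
Each factor $P-\zeta_i$ has norm at most $2$ in the maximum row sum norm. So the Hermite--Genocchi bound yields $\|\phi(P)\|\le(32S^4/T)^S$. For $j\ge T$, the forward difference of order $3S$ of the sequence $p$ at $j$ equals $\pi P^{j-T}\phi(P)\mathbf v$. Its modulus obeys the same bound.

\emph{Step 3: the first difference is small.}
Let $R$ be the polynomial of degree less than $3S$ with $R(j)=p_{T+j}$ for $0\le j<3S$. The sequence $p_{T+j}-R(j)$ starts with $3S$ zeros, and its differences of order $3S$ are those bounded in Step~2. Summing them $3S$ times gives, for integers $0\le j\le H$,
\[
 |p_{T+j}-R(j)|\le\binom{j}{3S}\Big(\frac{32S^4}{T}\Big)^S\le\Big(\frac{32S^4H^3}{T}\Big)^S\le1 .
\]
So $|R|\le2$ at these integers. Let $D$ be the maximum of $|R'|$ on $[0,H]$. Then $|R|\le2+D$ on $[0,H]$, and Markov's inequality gives $D\le(2+D)/10$. Hence $|p_{T+1}-p_T|=|R(1)-R(0)|\le D\le2/9$.
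\end{proof}

\begin{prop}\label{prop:markov}
Every two-sided $(\alpha,\beta)$-tester uses space
\[
 \Omega(\min\{\log\log n,\ \log(2n/\beta)\}).
\]
\end{prop}
\begin{proof}
Let the tester have $S$ states, where we may assume $S\ge3$. Take $x,y,z,N$ from Lemma~\ref{lem:periodic}(a). Put $g=|w_f|(\beta+1)$, and let $h$ be the least multiple of $(7S)!$ with $h\ge g$. Write $N=(T+1)h+i$ with $0\le i<h$.

Suppose that $T\ge KS^{10}$. Let $\pi$ be the distribution of the state after $w_f^nxy^i$, let $M$ be the transition matrix of $y$, and let $\mathbf v$ list the probabilities of accepting $z$ from each state. Then $p_{T+1}$ is the probability of accepting $w_f^nxy^Nz$, which is at least $2/3$. The window of $w_f^nxy^{N-h}z$ contains $\beta+1$ disjoint copies of $w_f$, so $p_T\le1/3$. This contradicts Lemma~\ref{lem:clock}.

Therefore $N<(KS^{10}+2)(g+(7S)!)$. Since $N=\Omega(n)$ and $g=\O(\beta)$, either $S^{10}=\Omega(n/\beta)$ or $S\log S=\Omega(\log n)$.
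\end{proof}

This completes the proof of Theorem~\ref{thm:class}.

\subsection{Lower bounds in terms of the automaton size}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
(i) The alphabet is $\{0,1,\#,\$\}$. Let $P_k$ be the set of binary words that have a $0$ at every position congruent to $1$ modulo $k$, and let
\[
 L_k=P_k\,\big(\#^+\{0,1\}^+\big)^k .
\]
It is accepted by a DFA with a cycle of $k$ states, a chain of $2k$ states and a sink. Put
\[
 g=\Delta+1,\qquad s=\lfloor\alpha/g\rfloor+1,\qquad T=\Big\lfloor\frac{n}{3k^2(\beta+1)}\Big\rfloor .
\]
Then $sg\le\beta+1\le2sg$, so $s=\Omega(\beta/\Delta)$. From $\beta\le n/(12k^3)$ we get $T\ge2$ and $\log T=\Omega(\log(2n/\beta))$.

We encode $k^2s$ numbers from $\{1,\dots,T\}$ in $k$ binary matrices with $k$ columns each. Every column consists of $s$ groups, and every group consists of $T$ slots of $g$ entries. A group encodes a number $\xi$ by having ones in slot $\xi$ and zeros elsewhere. Let $X_i$ be the $i$-th matrix written row by row, so that $\beta+1\le|X_i|\le kT(\beta+1)$. The stream is
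\[
 X_1\,\#^{\beta+1}X_2\cdots\#^{\beta+1}X_k .
\]
To compare the number $\xi$ in group $\ell$ of a column of $X_i$ with $j<T$, we append
\[
 \big(\#^{\beta+1}0^{\beta+1}\big)^i\ \$^{\,\alpha-(s-\ell)g}
\]
and then zeros, until the window starts at the first entry of slot $j+1$ of that group. The choice of $T$ leaves enough room for this.

Call a position of the window \emph{bad} if it carries $\$$, or if it is congruent to $1$ modulo $k$ and carries a $1$ of $X_i$. There are $\alpha$ bad positions if $\xi\le j$, and $\beta+1$ otherwise. Writing $0$ at all bad positions gives a word of $L_k$. So the window must be accepted in the first case.

In the second case, suppose that $w'\in L_k$ is within distance $\beta$ of the window. It agrees with the window at some bad position, which must carry a $1$. This position lies outside the $P_k$-part of $w'$, so a $\#$ precedes it in $w'$. To the right of this position the window has $k$ blocks $\#^{\beta+1}$, each followed by at least $\beta+1$ binary symbols. The word $w'$ retains a symbol of each of these $2k$ factors. So it has at least $k+1$ maximal blocks of $\#$, a contradiction. Hence the window must be rejected, and Lemma~\ref{lem:decode}(b) gives the bound $\Omega(k^2s\log T)=\Omega(k^2B)$.

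(ii) Let $\Sigma=\{a,b\}$ and $L'_k=(a^k)^*\,b\,\Sigma^k(\Sigma^{k+1})^*$. It is accepted by a DFA with cycles of lengths $k$ and $k+1$ and a sink. Let $n>k^2$ with $n\equiv k^2\pmod{k+1}$. If a word of $L'_k\cap\Sigma^n$ starts with $a^{kj}b$, then $j\equiv k\pmod{k+1}$. So all words of $L'_k\cap\Sigma^n$ start with $a^{k^2}$. On the other hand, every word of length $n$ that starts with $a^{k^2}b$ is in $L'_k$.

Encode $\lfloor n/(k^2+1)\rfloor$ bits by the blocks $a^{k^2}b$ and $b^{k^2+1}$. By appending symbols we can move the start of the window to any block. The distance is then $0$ or at least $k^2$, depending on that block. Lemma~\ref{lem:decode}(a) gives the bound $\Omega(n/k^2)$.
\end{proof}

\section{Further research}

Our results leave the following questions open.
\begin{itemize}
\item Which space bounds occur outside the range of Theorem~\ref{thm:class}? By Remark~\ref{rem:range} the table fails there, and we have no classification for $\Delta<c$ or for thresholds very close to $r(n)$.
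\item Can the term $m^3\beta/\Delta$ be removed from Theorem~\ref{thm:upper}? It is dominated by the optimal term $m^2B$ when $\beta\le n/2^m$, and Theorem~\ref{thm:zero} removes it for $\alpha=0$.
\item What is the optimal dependence on $m$ for gap $\eps n$ with fixed $\eps$? Theorem~\ref{thm:size}(i) needs $\eps=\O(m^{-3})$.
\end{itemize}

\end{document}
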